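\documentclass[12pt, a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{amsthm}

\newtheorem {theorem}{Theorem}[section]
\newtheorem {lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem* {remark}{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\E}{\mathsf E\,}

\title{A short proof of the asymptotics for the convex hull
of a Poisson point process in the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mathcal P_\lambda$ be a Poisson point process of rate $\lambda$ in the Clifford torus
$T^2\subset\mathbb E^4$. A.~Magazinov proved that the expected numbers of 1-, 2- and 3-faces of
$\conv\mathcal P_\lambda$ are of order $\lambda\ln\lambda$, and that the expected mean valence of a
vertex is of order $\ln\lambda$. We give a short elementary proof. It also shows that for $n\geq 2$
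independent uniform points the expected mean valence lies between $H_{n-1}$ and $64H_{n-1}$, where
$H_m$ is the $m$-th harmonic number.
\end{abstract}

\section{Introduction}

By a classical result of J.~L.~Meijering \cite{mei}, the typical Poisson--Voronoi cell in
$\mathbb E^3$ has $48\pi^2/35+2$ facets on average, whatever the rate of the process. If the
generating points are confined to a surface, this average can grow with the rate.

N.~Dolbilin and M.~Tanemura considered points of the Clifford torus, which is a surface in a
3-sphere. The Delaunay triangulation of the sphere is then described by the convex hull of the
points, and the facets of a Voronoi cell correspond to the edges at a vertex of the hull. Their
simulations, reported in \cite[Section 1]{mag}, suggested that the mean valence of a vertex grows
logarithmically with the rate.

A.~Magazinov \cite{mag} proved this conjecture by counting hyperfaces. His proof writes their
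expected number as an integral over quadruples of points, using the Slivnyak--Mecke formula. It then
parametrizes the caps of the torus, treats two ranges of the parameters separately, and estimates an
$8\times 8$ Jacobian.

We count edges instead. Three affine functions vanish at a given pair of points, and their signs cut
the torus into eight regions. If the pair spans an edge, one of the regions is empty. Two of the
functions are even and the third is odd, so each region has exactly half the area of a coordinate
rectangle. In the other direction, the pair spans an edge whenever one explicit rectangle is empty.
Both statements hold for near and distant pairs alike, and the theorems follow from one elementary
double integral.

The general plan is not new. O.~Devillers, J.~Erickson and X.~Goaoc \cite{deg} used regions that an
edge forces to be empty to obtain the order $n\ln n$ for the empty-ellipse graph of $n$ random points
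in a rectangle, and for the Delaunay triangulation of $n$ random points on a cylinder. O.~Devillers
and C.~Dum\'enil \cite{ddu} developed this approach for other empty-region graphs. Bounding the size
of a random convex hull by means of empty orthants goes back at least to J.~L.~Bentley, H.~T.~Kung,
M.~Schkolnick and C.~D.~Thompson \cite{bkst}. What we add is the choice of the three functions and
the use of their parity in Lemma~\ref{regions}. A related logarithmic factor for random points inside
products of balls was found by F.~Besau, A.~Gusakova and C.~Th\"ale \cite{bgt}; their theorem concerns
distributions with a density in the ambient space. No result of these papers is used below.

\section{Notation and main results}

Write $(\xi_1,\xi_2,\xi_3,\xi_4)$ for the coordinates in $\mathbb E^4$. The Clifford torus is
$$T^2=\{(\cos\phi,\sin\phi,\cos\psi,\sin\psi): -\pi<\phi,\psi\leq\pi\},$$
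and its points will be denoted by $(\phi,\psi)$. Let $\mu=d\phi\,d\psi/4\pi^2$ be the uniform
probability measure on $T^2$, let $x_1,x_2,\ldots$ be independent points with distribution $\mu$, and
put
$$P_n=\conv\{x_1,\ldots,x_n\}.$$
The Poisson point process of rate $\lambda$ can be realized as
$\mathcal P_\lambda=\{x_1,\ldots,x_N\}$, where $N$ is independent of the $x_i$ and has the Poisson
distribution with mean $\nu=4\pi^2\lambda$ (see \cite[Chapter 3]{lpe}). Thus
$\conv\mathcal P_\lambda=P_N$.

Let $f_i$ be the number of $i$-faces of a polytope, a polytope being a face of itself. The {\it mean
valence} is $\bar v=2f_1/f_0$, with $\bar v=0$ for the empty polytope. In \cite{mag} a tetrahedron is
given $f_3=2$; the proof below works with either convention.

Every hyperplane meets $T^2$ in a set of measure zero. Hence, almost surely, any five of the $x_i$ are
affinely independent, and $P_n$ is a simplicial 4-polytope for $n\geq5$. Since $T^2$ lies in a sphere,
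$f_0(P_n)=n$ almost surely for all $n$.

As in \cite{mag}, $F=O^*(G)$ means that $F/G$ stays between two positive constants for all large
$\lambda$. The next two statements together are Theorems 2.1--2.3 of that paper.

\begin{theorem}[Magazinov]\label{faces}
For $i=1,2,3$ we have $\E f_i(\conv\mathcal P_\lambda)=O^*(\lambda\ln\lambda)$ as $\lambda\to\infty$.
\end{theorem}

\begin{theorem}[Magazinov]\label{valence}
We have $\E\bar v(\conv\mathcal P_\lambda)=O^*(\ln\lambda)$ as $\lambda\to\infty$.
\end{theorem}

Both will be derived from an estimate for a fixed number of points. Put
$H_m=1+\frac12+\dots+\frac1m$ for $m\geq1$, and $H_0=H_{-1}=0$.

\begin{theorem}\label{fixed}
For every $n\geq0$,
$$H_{n-1}\leq\E\bar v(P_n)\leq 64H_{n-1}.$$
\end{theorem}

\begin{remark}
The constants have not been optimized. The simulations of Dolbilin and Tanemura give a slope of about
$4.33$ with respect to $\ln\nu$.
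\end{remark}

\section{An integral expression for $\E\bar v$}

For $p,q\in T^2$ let $\pi u$ be the distance along the circle between their $\phi$-coordinates, and
$\pi v$ the distance between their $\psi$-coordinates, so that $0\leq u,v\leq1$. Shifts and sign
changes of $\phi$ and $\psi$ preserve $\mu$ and are induced by isometries of $\mathbb E^4$. They bring
the pair to the position
\begin{equation}\label{position}
p=(\alpha,\beta),\quad q=(-\alpha,-\beta),\qquad\text{where}\quad
\alpha=\frac{\pi u}{2},\quad\beta=\frac{\pi v}{2}.
\end{equation}
So, for $n\geq2$, the probability that $[p,q]$ is an edge of $\conv\{p,q,x_3,\ldots,x_n\}$ depends
only on $n$, $u$ and $v$. Denote it by $\rho_n(u,v)$.

\begin{lemma}\label{integral}
For $n\geq2$,
$$\E\bar v(P_n)=(n-1)\int_0^1\!\!\int_0^1\rho_n(u,v)\,dv\,du.$$
\end{lemma}

\begin{proof}
For the pair $x_1,x_2$ the numbers $u$ and $v$ are independent and uniform in $[0,1]$. The double
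integral is therefore the probability that $[x_1,x_2]$ is an edge of $P_n$. Multiplying it by
$\binom n2$ gives $\E f_1(P_n)$, and $\bar v=2f_1/n$.
\end{proof}

\section{Estimates for the edge probability}

The following lemma contains all the geometry of the proof.

\begin{lemma}\label{regions}
Let $p,q\in T^2$ be a pair with $0<u,v<1$. There are a set $R\subset T^2$ with $\mu(R)=uv$ and eight
sets $Q_\varepsilon\subset T^2$ with $\mu(Q_\varepsilon)\geq uv/8$ such that the following statements
hold for every finite $A\subset T^2\setminus\{p,q\}$.
\begin{enumerate}
\item[\rm 1.] If $A$ misses $R$, then $[p,q]$ is an edge of $\conv(A\cup\{p,q\})$.
\item[\rm 2.] If $A$ meets all eight sets $Q_\varepsilon$, then $[p,q]$ is not an edge of
$\conv(A\cup\{p,q\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (\ref{position}); then $0<\alpha,\beta<\pi/2$. The segment $[p,q]$ contains no third point of
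$T^2$. Hence it is an edge if and only if some affine function on $\mathbb E^4$ vanishes at $p$ and
$q$ and is negative on $A$. The affine functions vanishing at $p$ and $q$ form a 3-dimensional space
with the basis
$$F_1=\frac{\xi_1-\cos\alpha}{1-\cos\alpha},\qquad
F_2=\frac{\xi_3-\cos\beta}{1-\cos\beta},\qquad
F_3=\frac{\xi_2}{\sin\alpha}-\frac{\xi_4}{\sin\beta}.$$

\smallskip
1. Put $R=\{|\phi|\leq2\alpha,\ |\psi|\leq2\beta\}$, so that $\mu(R)=uv$. On $T^2$ we have
$F_1\leq1$ and $F_2\leq1$. If $2\alpha<|\phi|\leq\pi$, then
$$F_1<\frac{\cos2\alpha-\cos\alpha}{1-\cos\alpha}=-1-2\cos\alpha<-1.$$
In the same way $F_2<-1$ if $2\beta<|\psi|\leq\pi$. Thus $F_1+F_2$ is negative on $T^2\setminus R$,
which proves statement 1.

\smallskip
2. For $\varepsilon\in\{-1,1\}^3$ put
$$Q_\varepsilon=\{x\in T^2:\ \varepsilon_iF_i(x)>0\ \text{ for } i=1,2,3\}.$$
Any function $c_1F_1+c_2F_2+c_3F_3$ is non-negative on $Q_\varepsilon$ when $\varepsilon$ is chosen
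with $\varepsilon_ic_i\geq0$ for all $i$. If $A$ meets every $Q_\varepsilon$, no such function is
negative on $A$. This proves statement 2.

It remains to estimate $\mu(Q_\varepsilon)$. The conditions $F_1>0$ and $F_1<0$ mean $|\phi|<\alpha$
and $|\phi|>\alpha$. They select the fractions $u/2$ and $1-u/2\geq u/2$ of the $\phi$-circle. The
same is true for $F_2$, $v$ and the $\psi$-circle. So the product set
$\{\varepsilon_1F_1>0,\ \varepsilon_2F_2>0\}$ has measure at least $uv/4$. The reflection
$(\phi,\psi)\mapsto(-\phi,-\psi)$ preserves this set and $\mu$, and changes the sign of $F_3$. Since
$\mu\{F_3=0\}=0$, exactly half of the measure of the product set belongs to $Q_\varepsilon$.
\end{proof}

Take $A=\{x_3,\ldots,x_n\}$. This set misses a given region of measure $t$ with probability
$(1-t)^{n-2}$. Lemma~\ref{regions} and the union bound give, for $n\geq2$ and $0<u,v<1$,
\begin{equation}\label{sandwich}
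(1-uv)^{n-2}\leq\rho_n(u,v)\leq8\left(1-\frac{uv}{8}\right)^{n-2}.
\end{equation}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{fixed}]
For $n\leq1$ all three terms vanish. Let $m=n-1\geq1$. Integrating in $v$ and then summing a geometric
progression, we get
\begin{equation}\label{harmonic}
m\int_0^1\!\!\int_0^1(1-uv)^{m-1}\,dv\,du=\int_0^1\frac{1-(1-u)^m}{u}\,du
=\sum_{j=0}^{m-1}\int_0^1(1-u)^j\,du=H_m.
\end{equation}
By Lemma~\ref{integral} and (\ref{sandwich}), this is a lower bound for $\E\bar v(P_n)$. The upper
estimate in (\ref{sandwich}), with the substitution $u=8s$, gives
\[
\E\bar v(P_n)\leq64\,m\int_0^{1/8}\!\!\int_0^1(1-sv)^{m-1}\,dv\,ds\leq64H_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{valence}]
The single integral in (\ref{harmonic}) equals $H_m$ for $m=0$ as well, and $\E(1-u)^N=e^{-\nu u}$.
Therefore, as $\nu=4\pi^2\lambda\to\infty$,
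\begin{equation}\label{poisson}
\E H_N=\int_0^1\frac{1-e^{-\nu u}}{u}\,du=\int_0^\nu\frac{1-e^{-t}}{t}\,dt=\ln\nu+O(1).
\end{equation}
Condition on $N$ and apply Theorem~\ref{fixed}. Since $H_N-1\leq H_{N-1}\leq H_N$, we obtain
$$\E H_N-1\leq\E\bar v(P_N)\leq64\,\E H_N,$$
and (\ref{poisson}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}]
Since $f_1(P_n)=\frac n2\,\bar v(P_n)$, Theorem~\ref{fixed} places $\E f_1(P_N)$ between
$\frac12\E(NH_{N-1})$ and $32\,\E(NH_{N-1})$. The identity $n\,\mathsf P(N=n)=\nu\,\mathsf P(N=n-1)$
gives $\E(NH_{N-1})=\nu\,\E H_N$. By (\ref{poisson}),
$$\E f_1(P_N)=O^*(\lambda\ln\lambda).$$

A simplicial 4-polytope satisfies Euler's relation $f_0-f_1+f_2-f_3=0$. It also satisfies
$2f_2=4f_3$, because each 2-face lies in two hyperfaces and each hyperface has four 2-faces. Hence
$f_3=f_1-f_0$ and $f_2=2f_3$ almost surely when $N\geq5$. When $N\leq4$ all face numbers are at most
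6. As $\E f_0(P_N)=\nu$, it follows that
$$\E f_3(P_N)=\E f_1(P_N)-\nu+O(1),\qquad\E f_2(P_N)=2\,\E f_3(P_N)+O(1).$$
Both expectations are therefore $O^*(\lambda\ln\lambda)$.
\end{proof}

\end{document}
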